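\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
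\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Finitistic versus big test ideals in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the finitistic and the big test ideal of an $F$-finite normal domain. We prove that they coincide in dimension three, provided that each singularity in codimension two is $\Q$-Gorenstein or has a resolution graph without cycles. The ring need not be Cohen--Macaulay or numerically $\Q$-Gorenstein, and its anticanonical algebra need not be Noetherian on the punctured spectrum. The proof goes through a numerical criterion which holds in every dimension.
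\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tight closure theory attaches two test ideals to a ring of characteristic $p>0$. The older one, due to Hochster and Huneke \cite{HH90}, consists of the elements that multiply the tight closure of every ideal into that ideal. The other one takes all modules into account. It commutes with localization and completion, and it is the one used in birational geometry. Both can be read off from a single module.

\begin{definition}[\cite{HH90}, \cite{LS01}]
Let $R$ be an $F$-finite Noetherian domain, and let $E$ be the direct sum of the injective hulls of the fields $R/\m$, where $\m$ runs through the maximal ideals. The \emph{big} and the \emph{finitistic test ideal} of $R$ are
\[
\tau_b(R):=\Ann_R 0^*_E \qquad\text{and}\qquad \tau_{\fg}(R):=\Ann_R 0^{*\fg}_E .
\]
Here $0^*_E$ is the tight closure of zero in $E$, and $0^{*\fg}_E$ is the union of the modules $0^*_N$ over the finitely generated submodules $N\subseteq E$.
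\end{definition}

We always have $\tau_b(R)\subseteq\tau_{\fg}(R)$. The problem of when equality holds refines the problem of when a weakly $F$-regular ring is strongly $F$-regular. Equality was proved for $\Q$-Gorenstein rings by Aberbach--MacCrimmon \cite{AM99}, and for graded rings and isolated singularities by Lyubeznik--Smith \cite{LS99,LS01}. Numerically $\Q$-Gorenstein varieties were studied by de Fernex--Docampo--Takagi--Tucker \cite{dFDTT}, and rings with finitely generated anticanonical algebra by Chiecchio--Enescu--Miller--Schwede \cite{CEMS}.

Another line of work imposes conditions only on the punctured spectrum. Williams \cite{Wil95} showed that weakly $F$-regular rings of dimension three are strongly $F$-regular, and MacCrimmon \cite{Mac96} extended this to rings with isolated non-$\Q$-Gorenstein points. Aberbach--Polstra \cite{AP22} and Aberbach--Huneke--Polstra \cite{AHP24} developed these arguments into criteria for the equality of test ideals. The criterion of \cite{AHP24} applies to weakly $F$-regular rings whose anticanonical algebra is Noetherian on the punctured spectrum.

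The theorem of Williams relies on the fact that a weakly $F$-regular ring is $\Q$-Gorenstein in codimension two. This fails for a general normal threefold, and then the anticanonical algebra is not Noetherian along a whole curve. In this paper, we prove the equality of test ideals for a large class of such threefolds. We call a normal surface singularity \emph{acyclic} if the resolution graph of its strict henselization has no cycles (Definition~\ref{def:acyclic}). The exceptional curves may have any genus. For instance, every cone over a smooth projective curve is acyclic.

\begin{theoremA}[Theorem~\ref{thm:threefold}]\label{intro:threefold}
Let $R$ be an $F$-finite Noetherian normal domain of characteristic $p>0$ and dimension at most three. Suppose that $R_\fp$ is acyclic or $\Q$-Gorenstein for every prime ideal $\fp$ of height two. Then
\[
\tau_{\fg}(R)=\tau_b(R).
\]
\end{theoremA}

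It follows that the finitistic test ideal of such a ring commutes with localization and completion (Corollary~\ref{cor:localization}). Example~\ref{ex:cone} gives rings covered by Theorem~\ref{intro:threefold} that are not numerically $\Q$-Gorenstein and whose anticanonical algebra is not Noetherian on the punctured spectrum. We do not settle the problem for all normal threefolds. A non-$\Q$-Gorenstein singularity in codimension two whose graph $\Gamma$ has cycles gives rise to a class in $H^1(\Gamma,\Q)$, and our proof applies only when this class vanishes (Remark~\ref{rem:left}).

Theorem~\ref{intro:threefold} is deduced from the following criterion.

\begin{theoremA}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
Let $(R,\m)$ be an $F$-finite Noetherian normal local domain of dimension at least two. Suppose that there are a projective birational morphism $f\colon Y\to\Spec R$ from an integral scheme, a $\Q$-Cartier divisor $K'$ on $Y$ with $f_*K'=K_R$, and an effective Cartier divisor $V$ supported in $f^{-1}(\m)$, such that $K'-V$ and $-K'-V$ are both $f$-nef. Then $0^*_E=0^{*\fg}_E$, and hence $\tau_{\fg}(R)=\tau_b(R)$.
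\end{theoremA}

The case $V=0$ is the numerically $\Q$-Gorenstein case, and the case in which $-V$ is $f$-ample is that of isolated non-$\Q$-Gorenstein points. We claim no novelty for these two extremes. What we need is the range between them.

We outline the proofs. Theorem~\ref{intro:criterion} rests on a containment
\begin{equation}\label{eq:intro}
c\,\m^{bn}\subseteq R(nK_R)\cdot R(-nK_R)\qquad(n\geq1),
\end{equation}
where $c\neq0$ and $b$ do not depend on $n$. The power of $\m$ accounts for $V$. The element $c$ comes from Keeler's version of Fujita vanishing \cite{Kee03} and Huneke's uniform Brian\c{c}on--Skoda theorem \cite{Hun92}. Fujita vanishing is used in a similar way by Sato--Takagi--Yoshikawa \cite[Lemma~4.10]{STY}, who obtain one annihilator for all multiples of a numerically $\Q$-Cartier divisor. We pass from \eqref{eq:intro} to tight closure by following Williams' strategy of bounding the kernels of maps between Koszul cohomology modules. In this step the power of $\m$ is absorbed by the transition maps, and $c$ by the definition of tight closure.

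For Theorem~\ref{intro:threefold}, we have to construct $K'$ and $V$. We start from the numerical pullback of $K_R$ over the punctured spectrum. On each exceptional surface lying over a curve, it can be corrected by a vertical divisor so that it has degree zero on all components of the closed fiber, as in the theory of N\'eron pairings. The absence of cycles allows us to glue these corrections (Proposition~\ref{prop:vanishing}). Two further blow-ups then produce a model on which every component of the closed fiber is of one of two kinds: either $K'$ is numerically trivial on it, or $-V$ is ample on it (Proposition~\ref{prop:model}).

\section{Preliminaries}

In this section, we fix our terminology and state the results that we quote.

\subsection{Notations}
\begin{enumerate}
\item All rings are Noetherian of characteristic $p>0$, and $q=p^e$ denotes a power of $p$. An $F$-finite ring is excellent and has a dualizing complex.
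\item For a Weil divisor $D$ on the spectrum of a normal domain $R$, we write $R(D)$ for the fractional ideal consisting of $0$ and the elements $g$ with $\dv(g)+D\geq0$. We write $K_R$ for a canonical divisor.
\item Let $f\colon Y\to\Spec R$ be a projective birational morphism, with $R$ normal and $Y$ integral. We do not require $Y$ to be normal. A $\Q$-Cartier divisor on $Y$ is a $\Q$-linear combination of Cartier divisors. Its pushforward is defined by restriction to the locus where $f$ is an isomorphism, which contains all points of codimension one of $\Spec R$.
\item A Weil divisor $D$ is \emph{numerically $\Q$-Cartier} if $D=f_*D'$ for some $f$ as in (3) and some $f$-numerically trivial $\Q$-Cartier divisor $D'$. If $R$ is excellent of dimension two, then every Weil divisor has this property, because a projective resolution exists \cite{Lip78} and its intersection matrix is negative definite.
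\item If $R$ is local, then a $\Q$-Cartier divisor on $Y$ is $f$-nef as soon as it is nef on the closed fiber. This follows from the openness of ampleness.
\end{enumerate}

\subsection{Tight closure}\label{subsec:tight}
Let $R$ be a domain and $M$ an $R$-module. We denote by $F^e(M)$ the base change of $M$ along the $e$-th iterate of Frobenius, so that $r\otimes az=ra^q\otimes z$ in $F^e(M)$. An element $z\in M$ lies in $0^*_M$ if there is $c\neq0$ such that $c\otimes z=0$ in $F^e(M)$ for all $e\gg0$. Every homomorphism $M\to M'$ sends $0^*_M$ into $0^*_{M'}$. In particular, it sends $0^*_M$ into $0^{*\fg}_{M'}$ if $M$ is finitely generated.

Suppose that $R$ is $F$-finite and normal. Then $\tau_{\fg}(R)=\bigcap_I(I:I^*)$, where $I$ runs through the ideals of $R$ \cite[Section~8]{HH90}, and $\tau_b(R)$ commutes with localization and completion \cite[Section~3]{HT04}. The modules $0^*_E$ and $0^{*\fg}_E$ are the direct sums of the corresponding modules for the local rings $R_\m$, so their equality can be checked at each maximal ideal. If $(R,\m)$ is local of dimension $d$, then $E\simeq H^d_\m(R(K_R))$.

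\subsection{Two uniformity theorems}

\begin{theorem}[{\cite[Theorem~1.5]{Kee03}}]\label{thm:Fujita}
Let $f\colon Y\to\Spec R$ be a projective morphism and $A$ an $f$-ample Cartier divisor. Then there is an integer $l_0$ such that $H^i(Y,\cO_Y(N+lA))=0$ for all $i>0$, all $l\geq l_0$ and all $f$-nef Cartier divisors $N$.
\end{theorem}

By Castelnuovo--Mumford regularity, there is then an integer $l>0$ such that $\cO_Y(N+lA)$ is globally generated for every $f$-nef Cartier divisor $N$.

\begin{theorem}[{\cite[Theorem~4.13]{Hun92}}]\label{thm:BS}
Let $R$ be an $F$-finite reduced ring. Then there is an integer $k\geq0$ such that $\overline{J^n}\subseteq J^{n-k}$ for all ideals $J$ and all $n\geq k$, where the bar denotes integral closure. In particular, $(\overline J)^{k+1}\subseteq J$.
\end{theorem}

\subsection{Resolution graphs}
The dual graph of a simple normal crossing divisor on a regular surface has a vertex for each irreducible component and an edge for each intersection point.

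\begin{definition}\label{def:acyclic}
Let $A$ be an excellent normal local ring of dimension two, with strict henselization $A^{sh}$. We say that $A$ is \emph{acyclic} if $\Spec A^{sh}$ has a resolution whose exceptional divisor has simple normal crossings and whose dual graph $\Gamma^{sh}$ satisfies $H^1(\Gamma^{sh},\Q)=0$.
\end{definition}

\begin{remark}\label{rem:graph}
\
\begin{enumerate}[label=\textup{(\roman*)}]
\item The condition does not depend on the resolution. Indeed, any two resolutions are dominated by a third one through blow-ups of closed points, and such blow-ups do not change the first Betti number of the graph.
\item Let $\Gamma$ be the dual graph of a resolution of $\Spec A$ with simple normal crossings, and let $\Gamma^{sh}$ be that of its base change to $A^{sh}$. The absolute Galois group of the residue field acts on $\Gamma^{sh}$ through a finite group, without inverting edges, and the quotient is $\Gamma$. Hence $H^1(\Gamma,\Q)$ injects into $H^1(\Gamma^{sh},\Q)$, and it vanishes if $A$ is acyclic.
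\end{enumerate}
\end{remark}

\section{Linearly bounded divisors}

In this section and the next, we work in the following setting.

\begin{setting}\label{setting:local}
Let $(R,\m)$ be an $F$-finite normal local domain of dimension $d\geq2$, and let $D$ be a Weil divisor on $X:=\Spec R$.
\end{setting}

\subsection{Definition}
We write
\[
\tr(D):=R(D)\cdot R(-D)\subseteq R
\]
for the trace ideal of the module $R(D)$. It is contained in no prime ideal of height one, and $\tr(D)\tr(D')\subseteq\tr(D+D')$ for all Weil divisors $D$ and $D'$.

\begin{definition}\label{def:bounded}
We say that $D$ is \emph{linearly bounded} if there are a nonzero element $c\in R$ and an integer $b\geq0$ such that
\[
c\,\m^{bn}\subseteq\tr(nD)\qquad\text{for every }n\geq1.
\]
\end{definition}

\begin{lemma}\label{lem:basic}
In Setting~\ref{setting:local}, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
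\item If $rD$ is linearly bounded for some $r\geq1$, then so is $D$.
\item If $D$ is linearly bounded, then so is its pullback to the completion $\widehat R$.
\item If the pullback of $D$ to the henselization $R^h$ is linearly bounded, then so is $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $n=ar+j$ with $0\leq j<r$. Then $\tr(nD)$ contains $\tr(arD)\tr(jD)$, and the finitely many ideals $\tr(jD)$ have a common nonzero element.

The rings $\widehat R$ and $R^h$ are $F$-finite normal local domains which are faithfully flat over $R$, and their maximal ideals are generated by $\m$. The formation of $\tr(nD)$ commutes with these two base changes. This proves (2). A nonzero element $c\in R^h$ is algebraic over $R$, so $cR^h\cap R\neq0$. Thus (3) follows from faithful flatness.
\end{proof}

\subsection{Koszul cohomology}
Let $\bx=x_1,\dots,x_d$ be a system of parameters. We write $\bx^a$ for the sequence $x_1^a,\dots,x_d^a$, and we set $\xi:=x_1\cdots x_d$. For an $R$-module $M$, we have $H^d_\m(M)=\varinjlim_aM/(\bx^a)M$, where the transition maps are multiplications by powers of $\xi$. We denote by $[w/\bx^a]$ the image of $w\in M/(\bx^a)M$ in the limit.

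\begin{lemma}\label{lem:Koszul}
Let $c\in R$ and $b\geq0$. Suppose that $cx_j^b$ annihilates $H^i_\m(M)$ for all $i<d$ and all $j$. If $[w/\bx^a]=0$ in $H^d_\m(M)$, then
\[
c^d\xi^{db}w\in(\bx^{a+db})M.
\]
\end{lemma}

\begin{proof}
Let $K_a$ be the Koszul complex of $\bx^a$, placed in degrees $0,\dots,d$. Its term of degree $j$ has a basis indexed by the subsets $I\subseteq\{1,\dots,d\}$ with $j$ elements. The transition map $K_a\to K_{a+b}$ multiplies the basis vector of $I$ by $\prod_{i\in I}x_i^b$.

Put $P:=R\Gamma_\m(M)$. As the cohomology of $K_a$ is supported at $\m$, the map $K_a\otimes P\to K_a\otimes M$ is a quasi-isomorphism. We may therefore regard $w$ as an element of $H^d(K_a\otimes P)$. For $0\leq i\leq d$, truncation gives an exact sequence
\begin{equation}\label{eq:truncation}
H^d(K_a\otimes\tau^{\leq i-1}P)\longrightarrow H^d(K_a\otimes\tau^{\leq i}P)\longrightarrow H^{d-i}\bigl(K_a\otimes H^i_\m(M)\bigr),
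\end{equation}
which is compatible with the transition maps.

For $i=d$, the transition maps on the last term of \eqref{eq:truncation} are injective, because they are the identity in degree zero. Since $w$ vanishes in the limit, its image in the last term is zero. Hence $w$ comes from $H^d(K_a\otimes\tau^{\leq d-1}P)$.

For $i<d$, every subset with $d-i$ elements is nonempty. By our assumption, the transition map from $a$ to $a+b$, multiplied by $c$, is then zero on the last term of \eqref{eq:truncation}. So this operation sends a class coming from $\tau^{\leq i}P$ to a class coming from $\tau^{\leq i-1}P$. We apply it $d$ times and use $\tau^{\leq-1}P=0$.
\end{proof}

\subsection{Finitistic tight closure}

\begin{lemma}\label{lem:theta}
Let $\theta\colon F^e(R(D))\to R(qD)$ be the homomorphism given by $r\otimes w\mapsto rw^q$. If $x\in\tr(D)$, then $x^q$ annihilates the kernel and the cokernel of $\theta$.
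\end{lemma}

\begin{proof}
Write $x=\sum_jg_jh_j$ with $g_j\in R(-D)$ and $h_j\in R(D)$, and define
\[
\psi\colon R(qD)\longrightarrow F^e(R(D)),\qquad y\longmapsto\sum_jg_j^qy\otimes h_j.
\]
Then $\theta\psi(y)=x^qy$. Moreover, since $g_jw\in R$, we have
\[
\psi\theta(r\otimes w)=\sum_jr(g_jw)^q\otimes h_j=r\otimes xw=x^q(r\otimes w).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:finitistic}
In Setting~\ref{setting:local}, suppose that $D$ is linearly bounded, and put $H:=H^d_\m(R(D))$. Then $0^*_H=0^{*\fg}_H$.
\end{theorem}

\begin{proof}
Take $c$ and $b$ as in Definition~\ref{def:bounded}. Since $R$ is a domain with a dualizing complex, local duality provides $c_1\neq0$ which annihilates $H^i_\m(R)$ for all $i<d$. For $g\in R(-qD)$ and $h\in R(qD)$, multiplication by $gh$ on $R(qD)$ factors through $R$. Hence $c_1\tr(qD)$ annihilates $H^i_\m(R(qD))$ for $i<d$, and so
\begin{equation}\label{eq:annihilation}
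c_1c\,\m^{bq}\cdot H^i_\m(R(qD))=0\qquad\text{for all $i<d$ and all $q$}.
\end{equation}

Let $\eta\in0^*_H$. As $\tr(D)$ lies in no prime ideal of height one, there is a system of parameters $\bx$ with $x_1,x_2\in\tr(D)$. After replacing $\bx$ by a power, we may write $\eta=[w/\bx]$ with $w\in R(D)$. Choose $c_0\neq0$ such that $c_0\otimes\eta=0$ in $F^e(H)=H^d_\m(F^e(R(D)))$ for all $e\gg0$. Applying $\theta$, we find that $[c_0w^q/\bx^q]=0$ in $H^d_\m(R(qD))$.

Put $c_2:=c_0(c_1c)^d$ and $t:=db+1$. Neither depends on $q$. By \eqref{eq:annihilation} and Lemma~\ref{lem:Koszul}, there are $y_1,\dots,y_d\in R(qD)$ with
\[
c_2(\xi^{t-1}w)^q=\sum_{i=1}^dx_i^{tq}y_i.
\]
Each $\xi/x_i$ is divisible by $x_1$ or $x_2$. Thus Lemma~\ref{lem:theta} gives $z_i\in F^e(R(D))$ such that $\theta(z_i)=(\xi/x_i)^qy_i$. Multiplying the last equation by $\xi^q$, we see that
\[
c_2\otimes\xi^tw-\sum_{i=1}^dx_i^{(t+1)q}z_i
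\]
lies in the kernel of $\theta$. By Lemma~\ref{lem:theta} again, this element is annihilated by $\xi^q$. Therefore
\[
c_2\otimes\xi^{t+1}w\in(\bx^{(t+2)q})F^e(R(D))\qquad\text{for all }e\gg0.
\]
This means that the class of $\xi^{t+1}w$ lies in the tight closure of zero in the finitely generated module $R(D)/(\bx^{t+2})R(D)$. Its image in $H$ is $\eta$, and hence $\eta\in0^{*\fg}_H$.
\end{proof}

\section{A numerical criterion}

\begin{proposition}\label{prop:nef}
In Setting~\ref{setting:local}, let $f\colon Y\to X$ be a projective birational morphism from an integral scheme. Let $D'$ be a $\Q$-Cartier divisor on $Y$ with $f_*D'=D$, and let $V$ be an effective Cartier divisor supported in $f^{-1}(\m)$. If $D'-V$ and $-D'-V$ are $f$-nef, then $D$ is linearly bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(1), we may multiply $D$, $D'$ and $V$ by a positive integer and assume that $D'$ is Cartier. Write $f$ as the blow-up of a nonzero ideal $I\subseteq R$, and put $I\cO_Y=\cO_Y(-B)$. Then $B$ is effective and $-B$ is $f$-ample. By Theorem~\ref{thm:Fujita} and the sentence following it, there is $l>0$ such that both sheaves
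\[
\cO_Y(\pm nD'-nV-lB)
\]
are globally generated for every $n\geq1$. Their global sections lie in $R(\pm nD)$, because $V$ and $B$ are effective. Multiplying the sections of one by those of the other, we obtain
\[
\tr(nD)\cO_Y\supseteq\cO_Y(-2nV-2lB).
\]

Since $V$ is supported in $f^{-1}(\m)$, we have $\m^a\cO_Y\subseteq\cO_Y(-V)$ for some $a\geq0$. It follows that $I^{2l}\m^{2an}\cO_Y\subseteq\tr(nD)\cO_Y$. Every valuation ring between $R$ and its fraction field has a center on $Y$, so
\[
I^{2l}\m^{2an}\subseteq\overline{\tr(nD)}.
\]
With $k$ as in Theorem~\ref{thm:BS}, we conclude that $I^{2l(k+1)}\m^{2a(k+1)n}\subseteq\tr(nD)$ for every $n\geq1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Under the assumptions of Proposition~\ref{prop:nef}, the tight closure and the finitistic tight closure of zero in $H^d_\m(R(D))$ coincide. If $D=K_R$, then $\tau_{\fg}(R)=\tau_b(R)$.
\end{theorem}

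\begin{proof}
Combine Proposition~\ref{prop:nef} with Theorem~\ref{thm:finitistic}.
\end{proof}

\section{Three-dimensional singularities}

In this section, we attach a cohomology class to each Weil divisor on a henselian normal threefold singularity. When this class vanishes, we construct a model to which Proposition~\ref{prop:nef} applies.

\subsection{The obstruction class}
We use resolution of singularities in dimension three \cite{CP19} in the following form \cite[Proposition~2.14]{BMP}. Given a normal threefold which is projective over an excellent affine scheme, and a proper closed subset $T$, there is a projective resolution such that the preimage of $T$ and the exceptional locus are divisors, their union has simple normal crossings, and some exceptional divisor is relatively ample.

\begin{notation}\label{notation:threefold}
Let $(R,\m)$ be a henselian $F$-finite normal local domain of dimension three, and let $D$ be a Weil divisor on $X:=\Spec R$. Resolving the normalized blow-up of $\m$, we obtain a projective birational morphism $f\colon Y\to X$ from a regular scheme with the following properties:
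\begin{enumerate}[label=\textup{(\roman*)}]
\item $\m\cO_Y=\cO_Y(-G)$ for an effective divisor $G$;
\item $\Exc(f)$ is a simple normal crossing divisor;
\item there is an exceptional divisor $A$ such that $-A$ is $f$-ample.
\end{enumerate}
The divisor $A$ is effective by the negativity lemma.

Let $S_1,\dots,S_s$ be the exceptional prime divisors not contained in $\Supp G$, and put $S:=\sum_iS_i$. The image of each $S_i$ is a curve $V(\fq)$, where $\fq$ is a prime ideal of height two. A \emph{double curve} is an irreducible component of $S_i\cap S_j$ for some $i\neq j$. Let $\Gamma$ be the graph whose vertices are the $S_i$ and whose edges are the double curves.

Finally, we choose rational numbers $d_i$ such that
\[
D_Y:=f^{-1}_*D+\sum_id_iS_i
\]
has degree zero on the generic fiber of each $S_i\to f(S_i)$. This is possible because the intersection matrix of the resolution of each $\Spec R_\fq$ is negative definite.
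\end{notation}

\begin{lemma}\label{lem:structure}
With Notation~\ref{notation:threefold}, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every double curve $Z$ is finite over some $V(\fq)$ and has a unique closed point $z$. Exactly one component of $G$ passes through $z$.
\item The graph $\Gamma$ is the disjoint union of the dual graphs $\Gamma_\fq$ of the resolutions $Y\times_X\Spec R_\fq\to\Spec R_\fq$, where $\fq$ has height two.
\item For each $i$, there is a $\Q$-divisor $B_i$ on $S_i$, supported on the closed fiber, such that $D_Y|_{S_i}-B_i$ has degree zero on every component of the closed fiber. It is unique up to adding a rational multiple of $G|_{S_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve lies on at most two components of $\Exc(f)$, so a double curve $Z$ is not contained in $\Supp G=f^{-1}(\m)$. Thus $Z$ is finite and surjective over some $V(\fq)$. As $R$ is henselian and $Z$ is integral, $Z$ is local. Its closed point lies on $G$ and on at most three components of $\Exc(f)$. This proves (1), and (2) follows.

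For (3), note that $H^0(S_i,\cO_{S_i})$ is a normal domain which is finite over some $R/\fq$. Since $R$ is henselian, it is a discrete valuation ring. Hence $S_i$ is a regular surface which is flat and projective over this ring, its closed fiber is connected, and $G|_{S_i}$ is a positive multiple of that fiber. The kernel of the intersection form on the $\Q$-span of the components of the closed fiber is spanned by the fiber \cite[Theorem~9.1.23]{Liu02}. The linear form given by $D_Y$ vanishes on the fiber, because $D_Y$ has degree zero on the generic fiber. This proves (3).
\end{proof}

Choose the divisors $B_i$ as in Lemma~\ref{lem:structure}(3). For a double curve $Z\subseteq S_i\cap S_j$ with closed point $z$, viewed as an edge from $S_i$ to $S_j$, we set
\[
\delta(Z):=\frac{\ord_z(B_j|_Z)-\ord_z(B_i|_Z)}{\ord_z(G|_Z)}\in\Q.
\]
If each $B_i$ is replaced by $B_i+\lambda_iG|_{S_i}$, then $\delta(Z)$ changes by $\lambda_j-\lambda_i$.

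\begin{definition}
We denote by $o(D)\in H^1(\Gamma,\Q)$ the class of the cochain $\delta$.
\end{definition}

\begin{proposition}\label{prop:vanishing}
Suppose that, for each prime ideal $\fq$ of height two, either $R_\fq$ is acyclic or $D$ is $\Q$-Cartier at $\fq$. Then $o(D)=0$.
\end{proposition}

\begin{proof}
We check the vanishing on each $\Gamma_\fq$. If $R_\fq$ is acyclic, then $H^1(\Gamma_\fq,\Q)=0$ by Remark~\ref{rem:graph}(ii).

Suppose that $rD=\dv(g)$ near $\fq$ for some $r\geq1$, and put $\Theta:=D_Y-\frac1r\dv_Y(g)$. Over $\Spec R_\fq$, this divisor is exceptional and numerically trivial, so it is zero there. Thus its support misses the fiber over $\fq$. For each $S_i$ lying over $V(\fq)$, we may therefore take $B_i:=\Theta|_{S_i}$. With this choice $B_i|_Z=\Theta|_Z=B_j|_Z$ for every edge $Z$ of $\Gamma_\fq$, and hence $\delta$ vanishes on $\Gamma_\fq$.
\end{proof}

\subsection{Construction of the model}

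\begin{lemma}\label{lem:first}
With Notation~\ref{notation:threefold}, suppose that $o(D)=0$. Then there are a projective birational morphism $g\colon Y_1\to Y$ from an integral scheme, which is an isomorphism over $X\setminus\{\m\}$, and a $\Q$-Cartier divisor $D_1$ on $Y_1$ with pushforward $D$, such that the following hold, where $\widetilde S$ denotes the strict transform of $S$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $D_1$ has degree zero on every curve in the closed fiber of $\widetilde S$.
\item There is an effective Cartier divisor $A_1$, supported in the union of $\widetilde S$ and the closed fiber of $Y_1$, such that $\cO_{Y_1}(-A_1)$ is globally generated and ample over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the divisors $B_i$ so that $\delta=0$. Let $\{Z_\alpha\}$ be the collection of the connected components of the schemes $W\cap S$, where $W$ runs through the prime components of $G$. Each $Z_\alpha$ is an effective Cartier divisor on $S$.

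Every irreducible component $C$ of $Z_\alpha$ lies in a unique $S_i$. Let $a_C$ be its coefficient in $B_i$. We claim that $a_C$ depends only on $\alpha$. Suppose that two distinct components $C\subseteq S_i$ and $C'\subseteq S_j$ of $Z_\alpha$ meet at a point $z$. Since $W\cap S_i$ is regular, we have $i\neq j$. Hence $z$ is the closed point of a double curve $Z$, and the equations of $S_i$, $S_j$ and $W$ form a regular system of parameters at $z$. No other component of $G$ passes through $z$, so
\[
a_C=\ord_z(B_i|_Z)=\ord_z(B_j|_Z)=a_{C'}.
\]
As $Z_\alpha$ is connected, the claim follows. Write $a_\alpha$ for the common value. Then $\sum_\alpha a_\alpha Z_\alpha$ restricts to $B_i$ on each $S_i$.

Let $\fa_\alpha\subseteq\cO_Y$ be the ideal sheaf of $Z_\alpha$, and let $g$ be the blow-up of $\prod_\alpha\fa_\alpha$. We have $\fa_\alpha\cO_{Y_1}=\cO_{Y_1}(-V_\alpha)$ for effective Cartier divisors $V_\alpha$ supported in the closed fiber. The ideals $\fa_\alpha\cO_S$ are invertible. Therefore $\widetilde S\to S$ is an isomorphism, and it identifies $V_\alpha|_{\widetilde S}$ with $Z_\alpha$. Thus
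\[
D_1:=g^*D_Y-\sum_\alpha a_\alpha V_\alpha
\]
satisfies (1). For (2), we take a large multiple of $l\,g^*A+\sum_\alpha V_\alpha$, where $l\gg0$.
\end{proof}

The second blow-up is modeled on the deformation to the normal cone.

\begin{proposition}\label{prop:model}
With Notation~\ref{notation:threefold}, suppose that $o(D)=0$. Then $D$ satisfies the assumptions of Proposition~\ref{prop:nef} on some model of $X$. In particular, $D$ is linearly bounded.
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lem:first}, and set
\[
\cI:=\cO_{Y_1}(-A_1),\qquad\cM:=\m\cO_{Y_1},\qquad\cJ:=\bigcup_{n\geq0}(\cI:\cM^n).
\]
The ideal sheaves $\cI$ and $\cM$ are invertible and globally generated. The zero set of $\cJ$ is the closure of the part of $\Supp A_1$ outside the closed fiber, so it is contained in $\widetilde S$. Choose $b\geq1$ such that $\cJ\cM^{b-1}\subseteq\cI$.

Let $h\colon Y_2\to Y_1$ be the blow-up of $\cI+\cM^b$, and define $V$ and $D'$ by
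\[
(\cI+\cM^b)\cO_{Y_2}=\cO_{Y_2}(-V),\qquad D':=h^*D_1.
\]
Then $V$ is an effective Cartier divisor supported in the closed fiber. The sheaf $\cO_{Y_2}(-V)$ is globally generated, so $-V$ is nef over $X$. Let $U\subseteq Y_2$ be the open subset on which $\cM^b\cO_{Y_2}=\cO_{Y_2}(-V)$. Let $\Phi$ be an irreducible component of the closed fiber of $Y_2$, with its reduced structure.

First suppose that $\Phi$ meets $U$. On $U$ we have
\[
\cJ\cM^{b-1}\cO_U\subseteq\cI\cO_U\subseteq\cM^b\cO_U.
\]
Since $\cM\cO_U$ is invertible, this gives $\cJ\cO_U\subseteq\cM\cO_U$. Hence $h$ maps $\Phi\cap U$, and therefore all of $\Phi$, into the closed fiber of $\widetilde S$. By Lemma~\ref{lem:first}(1), the restriction $D'|_\Phi$ is numerically trivial. Thus $\pm D'-kV$ is nef on $\Phi$ for every $k\geq0$.

Next suppose that $\Phi$ is disjoint from $U$. The surjection $h^*(\cI\oplus\cM^b)\to\cO_{Y_2}(-V)$ embeds $Y_2$ in the projective line bundle $\mathbb P(\cI\oplus\cM^b)$ over $Y_1$. The map $h^*\cM^b\to\cO_{Y_2}(-V)$ vanishes on $\Phi$. So $\Phi$ lies in the section of this bundle defined by the quotient $\cI$. It follows that $h|_\Phi$ is a closed immersion and that $\cO_{Y_2}(-V)|_\Phi\simeq h^*\cI|_\Phi$ is ample. Thus $\pm D'-kV$ is ample on $\Phi$ for $k\gg0$.

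There are finitely many components $\Phi$. Hence $D'-kV$ and $-D'-kV$ are both nef over $X$ for $k\gg0$, and Proposition~\ref{prop:nef} applies to $D'$ and $kV$.
\end{proof}

\subsection{Equality of test ideals}

\begin{theorem}\label{thm:threefold}
Let $R$ be an $F$-finite normal domain of dimension at most three. Suppose that $R_\fp$ is acyclic or $\Q$-Gorenstein for every prime ideal $\fp$ of height two. Then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every prime ideal $\m$ of height at least two, a canonical divisor of $R_\m$ is linearly bounded.
\item We have $0^*_E=0^{*\fg}_E$ and $\tau_{\fg}(R)=\tau_b(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we may assume that $(R,\m)$ is local. If $\dim R=2$, then $K_R$ is numerically $\Q$-Cartier, and Proposition~\ref{prop:nef} applies with $V=0$.

Suppose that $\dim R=3$. A prime ideal $\fq$ of height two in $R^h$ lies over a prime ideal $\fp$ of height two in $R$, and the rings $R_\fp$ and $(R^h)_\fq$ have isomorphic strict henselizations. Hence $R^h$ satisfies the hypothesis of the theorem. By Lemma~\ref{lem:basic}(3), we may replace $R$ by $R^h$. Now $o(K_R)=0$ by Proposition~\ref{prop:vanishing}, and (1) follows from Proposition~\ref{prop:model}.

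By Subsection~\ref{subsec:tight}, it suffices to prove (2) at each maximal ideal $\m$. If the height of $\m$ is at most one, then $R_\m$ is regular and both closures are zero. Otherwise we apply (1) and Theorem~\ref{thm:finitistic}.
\end{proof}

\begin{corollary}\label{cor:localization}
Let $R$ be as in Theorem~\ref{thm:threefold}. Then
\[
\tau_{\fg}(R')=\tau_{\fg}(R)R'
\]
whenever $R'$ is a localization of $R$ or the completion of a local ring of $R$.
\end{corollary}

\begin{proof}
A localization of $R$ satisfies the hypothesis of Theorem~\ref{thm:threefold}. A completed local ring of $R$ is regular or has a linearly bounded canonical divisor, by Theorem~\ref{thm:threefold}(1) and Lemma~\ref{lem:basic}(2). In all cases $\tau_{\fg}(R')=\tau_b(R')$, and we have $\tau_b(R')=\tau_b(R)R'=\tau_{\fg}(R)R'$.
\end{proof}

\begin{example}\label{ex:cone}
Let $k$ be an algebraically closed field which is not algebraic over $\F_p$, and let $\cC_0\to\Spec k[[t]]$ be any smooth projective family of connected curves of genus at least two. The Jacobian of the closed fiber has a point of infinite order, and line bundles on the closed fiber lift to $\cC_0$. So there is a divisor $H$ on $\cC_0$, of degree at least two on the fibers, whose restriction to the closed fiber is not $\Q$-linearly equivalent to a rational multiple of the canonical divisor.

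Let $\pi\colon\cC\to\cC_0$ be the blow-up of a closed point, with exceptional curve $\ell$. The divisor $L:=\pi^*H-\ell$ is ample. Let $R$ be the localization of
\[
\bigoplus_{n\geq0}H^0(\cC,\cO_\cC(nL))
\]
at its homogeneous maximal ideal, and let $\fp$ be the prime ideal generated by the elements of positive degree. Then $R$ is normal of dimension three. The total space of the line bundle $-L$ gives a resolution $Y\to\Spec R$, whose only exceptional divisor is the zero section $S\simeq\cC$. Thus $R$ is regular outside $V(\fp)$, and $R_\fp$ is acyclic. By Theorem~\ref{thm:threefold}, we have $\tau_{\fg}(R)=\tau_b(R)$.

For $a\in\Q$, adjunction gives
\[
\bigl(K_Y+(1+a)S\bigr)|_S\sim_\Q K_\cC-aL.
\]
If this divisor has degree zero on the generic fiber, then $a>0$, and its degree on $\ell$ is $-1-a\neq0$. Hence $R$ is not numerically $\Q$-Gorenstein. By the choice of $H$, this divisor is never $\Q$-linearly trivial on the generic fiber, so $R_\fp$ is not $\Q$-Gorenstein. Since $\dim R_\fp=2$, it follows that the anticanonical algebra of $R_\fp$ is not Noetherian.
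\end{example}

\begin{remark}\label{rem:left}
The hypothesis of Theorem~\ref{thm:threefold} enters only through Proposition~\ref{prop:vanishing}. The proof therefore shows that $\tau_{\fg}(R)=\tau_b(R)$ for every three-dimensional $F$-finite normal local domain $R$ such that $o(K_{R^h})=0$ for some resolution as in Notation~\ref{notation:threefold}. We do not know whether the two test ideals can differ when this class is nonzero.
\end{remark}

\end{document}
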